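\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\def\eps{\varepsilon}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}

\title{A Counting Version of the Four Color Theorem and an Approximation Scheme for the Entropy of Planar Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that, for every fixed $\eps>0$, approximates the number of 4-colorings of an $n$-vertex planar graph within a factor $2^{\eps n}$ in polynomial time. The degrees are unrestricted. The problem was recently shown to have no fully polynomial approximation scheme, and it follows that the factor cannot be lowered to $2^{n^{1-\delta}}$ unless $\mathrm{NP}=\mathrm{RP}$.

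Planar approximation schemes cut the graph along a sparse set $S$. For 4-colorings, the difficulty is to show that this does not create too many new solutions, since deleting a single edge can multiply their number by $2^{\Omega(n)}$. We prove the following quantitative extension of the Four Color Theorem (4CT): deleting $S$ multiplies the number of 4-colorings by at most a constant factor for each vertex within distance $O(\log n)$ of $S$.

The proof builds on the discovery of Inoue et al.\ that D-reducible configurations occur even in the flat parts of a triangulation. As a second application, we show that the exponential growth rate of the number of 4-colorings of planar graphs is determined by their local limit, provided that this limit has subexponential growth.
\end{abstract}

\section{Introduction}

In 1912, Birkhoff \cite{Bir12} introduced the number $P(G,q)$ of proper $q$-colorings of a graph $G$, hoping to prove that $P(G,4)>0$ when $G$ is planar. This inequality is now the Four Color Theorem (4CT) \cite{AH,RSST}, and one 4-coloring can be found in near-linear time \cite{IKM}, and even in linear time \cite{IKMlin}. How well can we estimate how many there are?

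Exact counting is \#P-hard \cite{Ver}. Welsh \cite[Conjecture 8.7.5]{Wel} conjectured that approximate counting on planar graphs is hard for every $q\ge4$, and Guo and Zhang \cite{GZ} proved this in 2026: there is no fully polynomial randomized approximation scheme unless $\mathrm{NP}=\mathrm{RP}$. For $q=4$, such a scheme does exist on bipartite planar graphs \cite{PR}.

This leaves open whether one can approximate the \emph{entropy} $\frac1n\log P(G,4)$ to any prescribed precision. For the planar hard-core model, Goldberg, Jerrum, and McQuillan \cite{GJM} showed that the logarithm of the partition function can be approximated even when the partition function cannot. Their method uses a spin that is compatible with all others, and colorings have no such spin. To our knowledge, the best ratio known for $P(G,4)$ on general planar graphs was $C^n$ for a fixed $C>1$. We show that every $C>1$ can be achieved:

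\begin{thm}\label{thm:alg}
Fix $q\ge4$. Given a planar graph $G$ of order $n$ and $0<\eps\le1$, we can deterministically compute, in time $n^{O(1/\eps)}$, an integer $Z$ such that
\[2^{-\eps n}\,P(G,q)\le Z\le 2^{\eps n}\,P(G,q).\]
\end{thm}

The number of colors is best possible, since it is NP-hard to decide whether a planar graph has $P(G,3)>0$. The factor cannot be improved to $2^{n^{1-\delta}}$ in polynomial time for any $\delta>0$, unless $\mathrm{NP}=\mathrm{RP}$. Indeed, running such an algorithm on polynomially many disjoint copies of $G$ and taking a root would give the scheme excluded by \cite{GZ}.

Our starting point is the theorem of Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup \cite{IKM} that a triangulation has linearly many D-reducible configurations or obstructing cycles. Earlier proofs of the 4CT find a reduction somewhere, at a place of positive curvature. Since reductions also exist where the curvature is zero, we get to choose \emph{where} to reduce. We use this freedom to eliminate a prescribed set of vertices by reductions close to it. Each reduction changes the number of colorings by a bounded factor, and this gives the inequality behind the algorithm (Theorem \ref{thm:main}).

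\paragraph{Dependence on computer checks.}
We perform no computer checks. We do use three computer-assisted theorems as black boxes: the 4CT, the theorem from \cite{IKM} (Theorem \ref{thm:IKM}), and a theorem on cubic graphs in the projective plane \cite{proj} (Theorem \ref{thm:proj}).

\paragraph{Preliminaries.}
A \emph{coloring} is a proper 4-coloring unless stated otherwise. We write $P(G)=P(G,4)$, with the value 1 for the empty graph. By the 4CT, $P(G)>0$ for every loopless planar multigraph. The set of vertices at distance at most $r$ from $S$ is denoted by $N_r(S)$. Logarithms are binary.

A \emph{triangulation} is a simple graph embedded in the sphere with only triangular faces. A cycle $C$ in it bounds two \emph{discs}, namely the subgraphs drawn in the two closed sides of $C$. A disc is \emph{chordless} if it contains no chord of $C$. Two subgraphs are \emph{non-touching} if they share no vertex and no edge joins them.

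A \emph{Kempe chain} is a component of the subgraph induced by two color classes. A \emph{single Kempe change} swaps the two colors on one chain. A \emph{Kempe change} splits the four colors into two pairs and swaps any set of chains belonging to these pairs.

\section{Known tools (high level description)}

\subsection{Reducible configurations}

A cycle in a triangulation is \emph{obstructing} if it has length 3 or 4 and a vertex on each side, or length 5 and at least two vertices on each side. In \cite{IKM}, a finite set $\cD$ of D-reducible configurations is constructed with the following property.

\begin{thm}[{\cite[Corollary 3.4]{IKM}}]\label{thm:IKM}
There are constants $c>0$ and $n_0\ge4$ such that every triangulation of order $n\ge n_0$ contains at least $cn$ pairwise non-touching induced configurations from $\cD$, or at least $cn$ pairwise non-touching obstructing cycles.
\end{thm}

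We need only a few facts about an induced configuration $Z$ from $\cD$ in a triangulation $H$ \cite[Section 2.1 and Lemma 3.2]{IKM}. Whether a subgraph is such a configuration depends only on the faces incident with its vertices. It has at most 19 vertices, each of degree at most 12. Its neighbors form the \emph{ring}, which has at most 18 vertices. Every coloring of $H-Z$ can be turned into one that extends to $H$ by at most 25 Kempe changes in $H-Z$. Progress in this process is measured by the coloring of the ring alone, so we only need to swap chains that meet the ring.

For counting, we retain the following consequence.

\begin{dfn}
A nonempty vertex set $X$ in a triangulation $H$ is \emph{$M$-removable} if the degrees of its vertices sum to at most $M$ and $P(H-X)\le M\cdot P(H)$.
\end{dfn}

\begin{lem}\label{lem:config}
The vertex set of an induced configuration $Z$ from $\cD$ is $(3\cdot2^{18})^{25}$-removable.
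\end{lem}

\begin{proof}
A coloring of $H-Z$ admits at most $3\cdot 2^{18}$ Kempe changes on chains meeting the ring, including the empty change. Each of them can be undone by a change of the same kind. Hence an extendible coloring is reached in 25 changes from at most $(3\cdot2^{18})^{25}$ colorings. There are at most $P(H)$ extendible colorings.
\end{proof}

\subsection{Layering, and why it is not enough}

Baker's technique \cite{Bak}, which is also used in \cite{GJM}, deletes a set $S$ consisting of every $k$th breadth-first layer. The graph $G-S$ has treewidth $O(k)$, so we can count its colorings exactly. Clearly $P(G)\le4^{|S|}P(G-S)$.

The problem is the reverse inequality. Take a path on $n-2$ vertices and two adjacent vertices $x,y$ joined to all of it. This triangulation has 24 colorings, but after deleting the edge $xy$ it has at least $12\cdot2^{n-3}$. Nor can we hope to extend a coloring of $G-S$ by recoloring only near $S$. There are arbitrarily long triangulations with a unique coloring up to permutations, and in these the colors at one end determine the colors at the other.

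\section{Our results (high level description)}

Our main theorem says that the effect of deleting $S$ is controlled by the size of a neighborhood of $S$.

\begin{thm}\label{thm:main}
There are constants $a>1$ and $K>1$ with the following property. Let $G$ be a planar graph, let $S\subseteq V(G)$, and let $r\ge0$ be an integer such that $K\,|N_r(S)|\le a^r$. Then for every $q\ge4$,
\[P(G-S,q)\le K^{|N_r(S)|}\,P(G,q).\]
\end{thm}

The hypothesis always holds for $r=\lceil\log_a(Kn)\rceil$, and this is the case used for Theorem \ref{thm:alg}. The additive error in the entropy becomes a relative error whenever there are exponentially many colorings.

\begin{coro}\label{cor:relative}
For every fixed $q\ge5$, there is a polynomial-time approximation scheme for $\log P(G,q)$ on planar graphs. For $q=4$ and every fixed $\delta>0$, there is one on planar graphs with at most $(3-\delta)n$ edges.
\end{coro}

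If balls grow slowly, then Theorem \ref{thm:main} applies to a single vertex with a constant radius. This has a consequence for graph limits. Recall that a sequence of graphs \emph{converges locally} \cite{BS} to a random locally finite graph with root $o$ if, for every $r$, the ball of radius $r$ around a uniformly random vertex converges in distribution to the ball of radius $r$ around $o$. Borgs, Chayes, Kahn, and Lov\'asz \cite{BCKL} proved that the entropy of $q$-colorings then converges if $q$ exceeds twice the maximum degree; see also \cite{AHu}. In the planar case we get down to four colors, under a growth condition.

\begin{thm}\label{thm:limit}
Let $G_1,G_2,\ldots$ be planar graphs that converge locally. Suppose that the limit satisfies $\mathbb E\,|N_r(o)|^p=2^{o(r)}$ for some $p>1$. Then for every $q\ge4$, the sequence $\log P(G_i,q)/|V(G_i)|$ converges to a value that depends only on $q$ and the local limit.
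\end{thm}

For example, all planar graphs that look like the triangular lattice at most of their vertices have asymptotically the same entropy, however their boundaries are shaped or closed up.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

We follow the ratio $P(H-S)/P(H)$ while simplifying $H$, starting from $H=G$. When no vertex of $S$ is left, the ratio is 1. Deleting a removable set decreases the ratio by at most a constant factor. So it suffices to get rid of $S$ by $O(|N_r(S)|)$ such steps.

In Section \ref{sec:near}, we show that a ball without a removable set must grow exponentially. Hence there is a removable set close to every vertex of $S$. After deleting it, we have to triangulate again. Doing this carelessly would pull more and more vertices towards $S$, and we would end up paying for the whole graph. In Section \ref{sec:recursion}, we triangulate by deletion--contraction and one Kempe change in such a way that no vertex gets closer to $S$ than it was in $G$.

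\paragraph{Why do obstructing 5-cycles need special care?}
The classic reduction of a 5-cycle \cite{Bir13} starts from a coloring of one side that uses only three colors on the cycle. Such a coloring exists by induction. For counting, we need a constant fraction of all colorings to be of this kind, and Kempe changes alone do not guarantee that. The same obstacle appears in the work of Dvo\v r\'ak and Lidick\'y \cite{DL} on coloring counts. It is caused by the Petersen graph, and we overcome it by passing to the projective plane.

\section{Removable sets from obstructing cycles}\label{sec:cycles}

\subsection{Kempe changes at a short cycle}

Let $C=v_1\ldots v_\ell$ be a cycle with $\ell\le5$, with indices taken modulo $\ell$. A \emph{cap} of $C$ is one of the following operations, each of which can be carried out in a face bounded by $C$.
\begin{itemize}
\item For $\ell=3$, do nothing.
\item For $\ell=4$, add an edge $v_jv_{j+2}$, or identify $v_j$ with $v_{j+2}$.
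\item For $\ell=5$, add the two edges $v_jv_{j+2}$ and $v_jv_{j+3}$, or identify $v_j$ with $v_{j+2}$, or add a vertex adjacent to all of $C$.
\end{itemize}
The colorings of $C$ that are compatible with a given cap form a \emph{cap family}. For $\ell=5$, the colorings of $C$ that use all four colors form the \emph{exceptional family}. In total, $C$ has at most 12 families.

Let $D$ be a disc bounded by $C$. A \emph{move} is a single Kempe change in $D$ on a chain that meets $C$. We say that a coloring $\phi$ of $D$ \emph{reaches} a family $\cF$ in $t$ moves if each member of $\cF$ is, up to a permutation of the colors, the restriction of a coloring obtained from $\phi$ by at most $t$ moves. The next lemma goes back to Birkhoff \cite{Bir13}. It is proved in this form in \cite[Lemmas 13.1 and 13.2]{IKM}, where all the swapped chains meet $C$.

\begin{lem}\label{lem:birkhoff}
If $\ell\le4$, or if $\phi$ uses only three colors on $C$, then $\phi$ reaches a cap family in six moves.
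\end{lem}

For a coloring $\psi$ of $C$, let $e_D(\psi)$ be its number of extensions to $D$. Set $\beta=12\cdot24\cdot16^{10}$.

\begin{lem}\label{lem:family}
Let $D$ be a disc bounded by a cycle $C$ of length $\ell\le5$.
\begin{itemize}
\item[(i)] There is a cap family or exceptional family $\cF$ with $e_D(\psi)\ge P(D)/\beta$ for all $\psi\in\cF$.
\item[(ii)] If $\ell=5$ and $N$ colorings of $D$ use only three colors on $C$, then there is a cap family $\cF$ with $e_D(\psi)\ge N/\beta$ for all $\psi\in\cF$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that every coloring of $D$ reaches some family in ten moves. By Lemma \ref{lem:birkhoff}, we may assume that $\ell=5$ and that $v_1,\ldots,v_5$ have colors $1,2,3,4,2$. If the $13$-chain of $v_1$ avoids $v_3$, then swapping it leaves three colors on $C$. Otherwise this chain separates $v_2$ from $v_4$ and $v_5$, and swapping the $24$-chain of $v_2$ gives $1,4,3,4,2$. The repeated color has now moved from the neighbors of $v_1$ to the neighbors of $v_3$. After at most four such steps, we have either seen the whole exceptional family, or found a coloring to which Lemma \ref{lem:birkhoff} applies.

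Thus at least $P(D)/12$ colorings reach the same family $\cF$ in ten moves. Fix $\psi\in\cF$. At most $24\,e_D(\psi)$ colorings of $D$ restrict to a permutation of $\psi$. Moves are reversible and each coloring admits at most 15 of them, so each of these colorings is within ten moves of at most $16^{10}$ colorings. This proves (i). For (ii), apply the same count to the $N$ given colorings, each of which reaches a cap family.
\end{proof}

\subsection{The exceptional family}

\begin{thm}[\cite{proj}]\label{thm:proj}
Apart from the Petersen graph, all cyclically 4-edge-connected cubic graphs that embed in the projective plane are 3-edge-colorable.
\end{thm}

\begin{lem}\label{lem:four}
Let $Q$ be a chordless disc bounded by a 5-cycle $C$, and suppose that no vertex of $Q$ is adjacent to all of $C$. Then some coloring of $Q$ uses four colors on $C$.
\end{lem}

\begin{proof}
By the 4CT, a coloring of a triangle extends to its interior. We may therefore delete the interiors of all triangles, and assume that every triangle of $Q$ bounds a face. By the hypotheses, $Q$ still has at least two interior vertices, and hence at least seven triangular faces.

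Add the five \emph{diagonals} $v_iv_{i+2}$ and the five faces $v_iv_{i+1}v_{i+3}$. These faces form a M\"obius band with boundary $C$. Since $Q$ is chordless, we obtain a simple graph $T$ that triangulates the projective plane with at least 12 faces.

We claim that the dual $T^*$ is cyclically 4-edge-connected. An edge-cut of $T^*$ corresponds to the boundary of a set of faces of $T$, which is a nonempty subgraph with even degrees. If it has at most three edges, then it is a triangle. Every face has an even number of diagonals, and hence so does this triangle. A triangle without diagonals lies in $Q$, and a triangle with two diagonals has the form $v_iv_{i+1}v_{i+3}$. In both cases it bounds a face, so the cut only separates one vertex of $T^*$. This proves the claim.

By Theorem \ref{thm:proj}, we can label the edges of $T$ by the nonzero elements of $\mathbb Z_2^2$ so that every face gets all three labels. The labels sum to zero around each face. As $Q$ is a disc, there is a coloring $\phi:V(Q)\to\mathbb Z_2^2$ such that each edge $xy$ of $Q$ has label $\phi(x)+\phi(y)$.

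Suppose that $\phi$ misses a color on $C$. Replace the interior of $Q$ by one vertex of that color adjacent to all of $C$, and label the new edges by the same formula. Together with the M\"obius band, this is the triangulation of the projective plane by $K_6$, and every face has all three labels. Its dual is the Petersen graph, which is not 3-edge-colorable, a contradiction.
\end{proof}

\subsection{Small discs and short tubes}

\begin{lem}\label{lem:disc}
Suppose that an obstructing cycle in a triangulation $H$ bounds a disc with at most $m$ vertices. Then this disc contains a $(\beta+6m)$-removable set.
\end{lem}

\begin{proof}
Consider the discs contained in the given one that have either boundary length at most 4 and an interior vertex, or boundary length 5 and at least two interior vertices. Let $Q$ be a minimal one, with boundary $C$ and interior vertex set $X$. By minimality, $Q$ is chordless, and if $|C|=5$, then no vertex of $Q$ is adjacent to all of $C$.

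The other disc bounded by $C$ is $D=H-X$. Let $\cF$ be its family from Lemma \ref{lem:family}(i). Some $\psi\in\cF$ extends to $Q$. For the exceptional family this is Lemma \ref{lem:four}. For a cap family, apply the 4CT to $Q$ with the cap placed outside; there is no loop because $Q$ is chordless. Hence $P(H)\ge e_D(\psi)\ge P(H-X)/\beta$. The degrees in $X$ sum to at most $6m$.
\end{proof}

We call disjoint cycles $C_1,C_2,C_3,C_4$ \emph{nested} if $C_j$ separates $C_i$ from $C_k$ whenever $i<j<k$.

\begin{lem}\label{lem:tube}
Let $C_1,\ldots,C_4$ be nested, pairwise non-touching cycles of length at most 5 in a triangulation $H$. Suppose that the closed annulus between $C_1$ and $C_4$ has at most $m$ vertices. Then it contains a $16^m\beta^4$-removable set.
\end{lem}

\begin{proof}
We may assume that $C_1$ and $C_2$ have no chord on the side containing $C_4$, and that $C_3$ and $C_4$ have no chord on the side containing $C_1$. Indeed, such a chord lets us shorten the cycle while keeping the hypotheses. Let $D_2$ be the disc bounded by $C_2$ that contains $C_1$, and let $D_3$ be the disc bounded by $C_3$ that contains $C_4$. We claim that $C_2$ has a cap family in which every $\psi$ satisfies
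\begin{equation}\label{eq:cap}
e_{D_2}(\psi)\ge P(D_2)/(4^m\beta^2).
\end{equation}

If $|C_2|\le4$, this follows from Lemma \ref{lem:family}(i). So let $|C_2|=5$. Let $Q$ be the closed annulus between $C_1$ and $C_2$ together with a new vertex $z$ adjacent to all of $C_2$. This is a chordless disc bounded by $C_1$. Suppose that $|C_1|=5$ and that a vertex $w$ of $Q$ is adjacent to all of $C_1$. Since the cycles are non-touching, $w\notin V(C_2)\cup\{z\}$. Thus $C_2$ and $z$ lie inside one of the five triangles formed by $w$ and an edge of $C_1$. In this case, we replace $C_1$ by that triangle and shrink $Q$ accordingly.

Let $D_1\subseteq D_2$ be the disc bounded by $C_1$, and let $\cF$ be its family from Lemma \ref{lem:family}(i). By the 4CT or Lemma \ref{lem:four}, some member of $\cF$ extends to $Q$. Because of $z$, the extension uses only three colors on $C_2$. Hence at least
\[P(D_1)/\beta\ge P(D_2)/(4^m\beta)\]
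colorings of $D_2$ use only three colors on $C_2$. Now Lemma \ref{lem:family}(ii) gives \eqref{eq:cap}.

By symmetry, $C_3$ has a cap family with the corresponding bound for $D_3$. Attach the two caps to the closed annulus between $C_2$ and $C_3$. The result is planar and loopless, so it has a coloring. Extending this coloring to $D_2$ and $D_3$ independently gives
\[P(H)\ge P(D_2)P(D_3)/(16^m\beta^4).\]
Let $X$ be the set of vertices strictly between $C_2$ and $C_3$. Then $H-X$ is the disjoint union of $D_2$ and $D_3$. In particular, $X$ is nonempty, since $H$ is connected. Its degrees sum to at most $6m$.
\end{proof}

\section{Finding a removable set near any vertex}\label{sec:near}

We now make Theorem \ref{thm:IKM} local. The passage from a linear isoperimetric inequality to exponential growth is familiar from the hyperbolic families of Postle and Thomas \cite{PT}.

Set $a=1+c/14$ and $m=\lceil12/c\rceil$. Fix a constant $M\ge4^{n_0}$ that is at least as large as the constant of Lemma \ref{lem:config} and the constants of Lemmas \ref{lem:disc} and \ref{lem:tube} for $3m+20$ vertices. From now on, \emph{removable} means $M$-removable.

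\begin{lem}\label{lem:near}
Let $s$ be a vertex of a triangulation $H$. If $|N_R(s)|<a^{R-n_0}$, then $N_R(s)$ contains a removable set.
\end{lem}

\begin{proof}
Suppose not. Then $H$ has at least $n_0$ vertices, for otherwise $\{s\}$ is removable. The hypothesis also gives $R>n_0$. Write $B_j=N_j(s)$ and $L_j=B_j\setminus B_{j-1}$. We will show that
\begin{equation}\label{eq:growth}
|L_j|\ge\tfrac{c}{14}\,|B_j|\qquad\text{for } n_0\le j\le R.
\end{equation}
This implies $|B_j|\ge a|B_{j-1}|$, and hence $|B_R|\ge a^{R-n_0}$, a contradiction.

Fix such a $j$, and note that $|B_j|\ge n_0$. Add edges to the embedded graph $H[B_j]$ until it is a triangulation $T$. The vertices of $B_{j-1}$ have the same incident faces in $T$ as in $H$. Apply Theorem \ref{thm:IKM} to $T$, and keep the $t\ge c|B_j|-|L_j|$ configurations or cycles that avoid $L_j$. If $t=0$, then \eqref{eq:growth} holds. A configuration avoiding $L_j$ is also an induced configuration in $H$, which is excluded by Lemma \ref{lem:config}. So we have $t\ge1$ pairwise non-touching cycles in $H[B_{j-1}]$. They are obstructing in $T$, and hence in $H$.

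These cycles divide the sphere into $t+1$ open regions. The regions are the nodes of a tree whose edges are the cycles. Call a region \emph{bad} if it contains a vertex outside $B_{j-1}$ or more than $m$ vertices. A region of the first kind contains a vertex of $L_j$, as we see by following a shortest path towards $s$. Thus the number $b$ of bad regions satisfies
\[b\le|L_j|+|B_j|/m.\]

By Lemma \ref{lem:disc}, every leaf of the tree is bad. Hence at most $2b$ nodes are bad or have degree at least 3. The other nodes have degree 2 and form fewer than $2b$ paths. No such path has three nodes, since they would give four nested cycles spanning an annulus with at most $3m+20$ vertices, all in $B_{j-1}$, contrary to Lemma \ref{lem:tube}. Therefore $t\le6b$, and
\[c|B_j|\le 7|L_j|+6|B_j|/m\le7|L_j|+\tfrac c2|B_j|.\]
This proves \eqref{eq:growth}.
\end{proof}

\section{Recursing without shortening distances}\label{sec:recursion}

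We now prove Theorem \ref{thm:main}. Fix an integer $r\ge2$. The distances from $S$ in the original graph are remembered as levels.

\begin{dfn}
An \emph{instance} is a connected loopless multigraph $H$ embedded in the sphere, together with a set $S\subseteq V(H)$ and a \emph{level} in $\{0,\ldots,r\}$ for each vertex, such that:
\begin{itemize}
\item[(I1)] the vertices of $S$ have level 0;
\item[(I2)] the levels of adjacent vertices differ by at most 1;
\item[(I3)] the number $u(H)$ of vertices of level less than $r$ is smaller than $a^{r-1-n_0}$.
\end{itemize}
\end{dfn}

Connected subgraphs of an instance are again instances, with $S$ and the levels restricted. The quantity we want to bound is
\[\rho(H)=\frac{4^{|S|}\,P(H-S)}{P(H)}\ \ge1.\]

\paragraph{Accounting.}
We use two counters. Call an edge \emph{steep} if its ends have different levels, and call a face \emph{long} if its boundary walk has length at least 4. Let $\sigma(H)$ be the total number of occurrences of steep edges in the boundary walks of long faces. Let
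\[g(H)=\begin{cases}0&\text{if $S=\emptyset$ or $|V(H)|=1$,}\\ \max\{2u(H)-4,\,1\}&\text{otherwise.}\end{cases}\]
Since $r\ge2$, the vertices of $S$ and their neighbors are all counted by $u(H)$. It follows that
\begin{equation}\label{eq:g}
g(H)\le2u(H)-3\quad\text{whenever } g(H)>0.
\end{equation}
Moreover, $g(H)=2u(H)-4$ if some vertex of $S$ has two distinct neighbors.

Suppose that $H=H_1\cup H_2$, where $J=H_1\cap H_2$ consists of one vertex or of two adjacent vertices. Then $P(H)=P(H_1)P(H_2)/P(J)$. The same identity holds after deleting $S$, so
\begin{equation}\label{eq:split}
\rho(H)=\rho(H_1)\rho(H_2)/\rho(J)\le\rho(H_1)\rho(H_2).
\end{equation}

\begin{lem}\label{lem:recursion}
Let $\Lambda=M\,8^M$. Every instance satisfies $\rho(H)\le2^{\sigma(H)}\Lambda^{g(H)}$.
\end{lem}

\begin{proof}
We use induction, first on the number of vertices, then on the sum of $|f|-3$ over all long faces $f$, and then on the number of edges. If $S=\emptyset$ or $H$ has one vertex, then $\rho(H)=1$. If $S\neq\emptyset$ and $H$ has two vertices, then $\rho(H)=4/3\le\Lambda$. So assume that $S\ne\emptyset$ and that $H$ has at least three vertices. We apply the first of the following cases that occurs.

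\smallskip\noindent\emph{Case 1: some facial walk passes twice through a vertex $x$.}
A closed curve through $x$ and this face splits $H$ into two instances $H_1,H_2$ with fewer vertices, which share only $x$. The facial walk is cut into two, and all other faces are unchanged. Thus $\sigma(H_1)+\sigma(H_2)\le\sigma(H)$. We also have $g(H_1)+g(H_2)\le g(H)$. This is clear if one of the terms is zero, and otherwise it follows from \eqref{eq:g} and $u(H_1)+u(H_2)\le u(H)+1$. We are done by \eqref{eq:split} and induction.

From now on, $H$ is 2-connected and all faces are bounded by cycles.

\smallskip\noindent\emph{Case 2: $H$ has parallel edges.}
If two of them bound a face, we delete one, which changes none of $\rho$, $\sigma$, and $g$. Otherwise, two parallel edges form a closed curve with a vertex on each side. Its two closed sides are instances $H_1,H_2$ with fewer vertices. The only new faces have length 2, so $\sigma(H_1)+\sigma(H_2)=\sigma(H)$. As $H$ is 2-connected, every vertex of $H_i$ has two distinct neighbors in $H_i$. So if both $H_1$ and $H_2$ meet $S$, then
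\[g(H_1)+g(H_2)=2u(H_1)+2u(H_2)-8\le2u(H)-4=g(H).\]
If only one of them meets $S$, the inequality $g(H_1)+g(H_2)\le g(H)$ is clear. Again we are done by \eqref{eq:split}.

From now on, $H$ is simple.

\smallskip\noindent\emph{Case 3: some long face has non-consecutive vertices $x,z$ of the same level.}
Let $H+xz$ be obtained by drawing an edge $xz$ in this face. The new edge is not steep, so $H+xz$ is an earlier instance in the induction, and neither counter has increased.

If $x$ and $z$ are already adjacent, or if one of them is in $S$, then the new edge does not change $P(H-S)$ and does not increase $P(H)$. Hence $\rho(H)\le\rho(H+xz)$.

Otherwise, let $H/xz$ be obtained by identifying $x$ and $z$ through the face. This creates no loop and cuts the facial walk into two. So $H/xz$ is also an earlier instance in which neither counter has increased. We have $P(H)=P(H+xz)+P(H/xz)$, and the same identity holds after deleting $S$. Therefore
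\[\rho(H)\le\max\{\rho(H+xz),\,\rho(H/xz)\},\]
and we are done by induction.

\smallskip\noindent\emph{Case 4: there is a long face $f$.}
At most two levels occur on $f$. Otherwise an intermediate level would occur on both arcs between a lowest and a highest vertex of $f$, and Case 3 would apply. Likewise, each level is taken by one vertex or by two consecutive vertices of $f$. So $f$ is bounded by a 4-cycle $xyzw$ with exactly two steep edges. Both $H+xz$ and $H+yw$ satisfy (I2). They are earlier instances with the same value of $g$, and with $\sigma$ smaller by 2. It therefore suffices to prove
\begin{equation}\label{eq:quad}
\rho(H)\le4\max\{\rho(H+xz),\,\rho(H+yw)\}.
\end{equation}
If a vertex of $f$ is in $S$, then adding the diagonal at that vertex does not decrease $\rho$, as in Case 3. So assume that $xyzw$ also bounds a face of $H-S$.

Consider a coloring of $H-S$ that is proper for neither diagonal. Say that $x,z$ have color 1 and $y,w$ have color 2. By planarity, either the $13$-chain of $x$ avoids $z$, or the $24$-chain of $y$ avoids $w$. Swapping that chain gives a coloring that is proper for exactly one diagonal. The original coloring can be recovered, because the colors on this diagonal tell us which chain to swap back. Hence
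\[P(H-S)\le2\bigl(P(H+xz-S)+P(H+yw-S)\bigr).\]
Since adding an edge does not increase $P(H)$, this gives \eqref{eq:quad}.

\smallskip\noindent\emph{Case 5: $H$ is a triangulation.}
Let $s\in S$. By (I1) and (I2), all vertices of $N_{r-1}(s)$ have level less than $r$. By (I3) and Lemma \ref{lem:near}, this set contains a removable set $X$. Let $H_1,\ldots,H_k$ be the components of $H-X$. Then
\[\rho(H)\le4^{|X|}M\prod_i\rho(H_i)\le M\,4^M\prod_i\rho(H_i).\]
If one side of an edge of $H_i$ lies on a long face of $H_i$, then the triangle of $H$ on that side has its third vertex in $X$. At most $M$ triangles meet $X$, so $\sum_i\sigma(H_i)\le M$.

Finally, $\sum_iu(H_i)\le u(H)-1$ and $u(H)\ge3$. By \eqref{eq:g}, we get $\sum_ig(H_i)\le2u(H)-5=g(H)-1$. Induction now gives
\[\rho(H)\le M\,4^M\,2^M\Lambda^{g(H)-1}=\Lambda^{g(H)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
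Choose $K>\max\{64\Lambda^2,\,a^{n_0+1}\}$. We may assume that $G$ is simple and $S\ne\emptyset$. The hypothesis then gives $r\ge2$ and $|N_r(S)|<a^{r-1-n_0}$.

Embed $G$, and give each vertex $v$ the level $\min\{r,\operatorname{dist}(v,S)\}$. Every component of $G$ is an instance. All steep edges have both ends in $N_r(S)$, so there are at most $3|N_r(S)|$ of them. Summed over the components, $\sigma$ is thus at most $6|N_r(S)|$, and $g$ is at most $2|N_r(S)|$. Lemma \ref{lem:recursion} gives
\[P(G-S)\le(64\Lambda^2)^{|N_r(S)|}P(G),\]
which is the case $q=4$.

For $q>4$, we use induction on $q$ and sum over the independent set $I$ that receives the last color. Deleting $I\subseteq V(G)\setminus S$ can only shrink $N_r(S)$, so
\[P(G-S,q)=\sum_{I}P(G-I-S,q-1)\le K^{|N_r(S)|}\sum_IP(G-I,q-1)\le K^{|N_r(S)|}P(G,q).\qedhere\]
\end{proof}

\section{The overall algorithmic result}

The algorithm never looks for a reducible configuration and performs no Kempe change. These are only needed for its analysis.

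\begin{proof}[Proof of Theorem \ref{thm:alg}]
We may assume $n\ge2$. Set
\[r=\lceil\log_a(Kn)\rceil\qquad\text{and}\qquad k=\lceil(2r+1)\log(qK)/\eps\rceil=O(\eps^{-1}\log n).\]
Run a breadth-first search in each component of $G$. For $0\le i<k$, let $S_i$ consist of the vertices whose depth is congruent to $i$ modulo $k$. A vertex belongs to $N_r(S_i)$ for at most $2r+1$ values of $i$. So we can choose $S=S_i$ with
\[|N_r(S)|\le(2r+1)n/k\le\eps n/\log(qK).\]
We output $Z=P(G-S,q)$. Theorem \ref{thm:main} gives $Z\le2^{\eps n}P(G,q)$, and trivially $P(G,q)\le q^{|S|}Z\le2^{\eps n}Z$.

Each component of $G-S$ lies in fewer than $k$ consecutive layers. Hence we can find a tree-decomposition of $G-S$ of width $O(k)$ in polynomial time \cite{Bak,Epp}. Standard dynamic programming then computes $Z$ exactly in time $q^{O(k)}n^{O(1)}=n^{O(1/\eps)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:relative}]
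By Theorem \ref{thm:alg}, it suffices to show that $\log P(G,q)=\Omega(n)$. Fix a 4-coloring of $G$. If $q\ge5$, we can give a fifth color to any subset of the largest color class, so $P(G,q)\ge2^{n/4}$.

For $q=4$, the six subgraphs induced by two color classes have $3n$ vertices and $|E(G)|$ edges in total. So there are at least $3n-|E(G)|\ge\delta n$ Kempe chains. At least a third of them belong to the same splitting of the colors into pairs, and these can be swapped independently. Hence $P(G)\ge2^{\delta n/3}$.
\end{proof}

\section{The entropy of a local limit}

We use the planar case of a theorem of Newman and Sohler.

\begin{thm}[\cite{NS}]\label{thm:NS}
For every $\Delta$ and $\eps>0$, there are $R$, $N_0$, and $\eta>0$ such that the following holds. Let two planar graphs of maximum degree at most $\Delta$ have the same order $N\ge N_0$. If the distributions of their balls of radius $R$ are within total variation distance $\eta$, then the graphs can be made isomorphic by changing at most $\eps N$ edges.
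\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For a vertex $v$, let $r(v)$ be the least $r$ with $K|N_r(v)|\le a^r$, and let the \emph{cost} of $v$ be $w(v)=|N_{r(v)}(v)|$. If there is no such $r$, both values are infinite. Since $K>1$, we have $r(v)\ge1$, so the cost bounds the degree. Balls only shrink in subgraphs. Thus Theorem \ref{thm:main} gives, for every induced subgraph $F$ of $G_i$ that contains $v$,
\begin{equation}\label{eq:lip}
|\log P(F,q)-\log P(F-v,q)|\le w(v)\log(qK).
\end{equation}
In the limit graph, Markov's inequality gives $\Pr[r(o)>r]\le K^pa^{-pr}2^{o(r)}$. Since $w(o)\le a^{r(o)}$ and $p>1$, we get $\mathbb E\,w(o)<\infty$. Local limits are unimodular, so almost surely all vertices have finite cost \cite[Lemma 2.3]{AL}.

Fix a large threshold $\tau$. A ball of bounded radius around $v$ determines whether $w(v)\le\tau$, and if so, it determines $w(v)$. Let $n_i=|V(G_i)|$. Let $B_i$ be the set of vertices of $G_i$ of cost greater than $\tau$, and let $A_i$ be the set of their neighbors outside $B_i$. By local convergence,
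\[\frac1{n_i}\Bigl(|B_i|+\sum_{v\in A_i}w(v)\Bigr)\]
has a limit $\theta(\tau)$. By dominated convergence, $\theta(\tau)\to0$ as $\tau\to\infty$. We may assume $\theta(\tau)<1$.

Put $F_i=G_i-A_i-B_i$. Then $G_i-A_i$ is the disjoint union of $F_i$ and $G_i[B_i]$, and the latter has between $1$ and $q^{|B_i|}$ colorings with $q$ colors. Deleting the vertices of $A_i$ one at a time and using \eqref{eq:lip}, we get
\begin{equation}\label{eq:trunc}
\limsup_i\frac{|\log P(G_i,q)-\log P(F_i,q)|}{n_i}\le\theta(\tau)\log(qK).
\end{equation}

The graphs $F_i$ are obtained from $G_i$ by a local rule. So they converge locally, and $|V(F_i)|/n_i$ converges. Their degrees are at most $\tau$. Given $\eps>0$ and large $i,j$, take disjoint copies of $F_i$ and of $F_j$ to form two graphs of the same large order $N$. By Theorem \ref{thm:NS}, these become isomorphic after deleting at most $2\eps N$ vertices from each. By \eqref{eq:lip}, the values $\log P(F,q)/|V(F)|$ for $F=F_i$ and $F=F_j$ differ by at most $4\eps\tau\log(qK)$. Hence $\log P(F_i,q)/n_i$ converges.

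Letting $\tau\to\infty$ in \eqref{eq:trunc} shows that $\log P(G_i,q)/n_i$ converges. Two sequences with the same local limit give the same value, since we can interleave them.
\end{proof}

\section{Further works}

For $q=4$ and general triangulations, our error in the entropy is additive. We do not obtain a relative approximation of $\log P(G,4)$ when the number of colorings is subexponential. A natural step would be to decide whether every 4-connected triangulation has exponentially many colorings.

We also do not know whether the growth condition in Theorem \ref{thm:limit} is needed. It could be dropped for bounded degrees if $P(G-v)/P(G)$ were bounded in terms of the maximum degree of a planar graph $G$. The present method cannot prove this, because a rapidly growing ball need not contain any reducible configuration.

\end{document}
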